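\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[The strict Avoider-Enforcer perfect matching game]{Linear bias in the strict Avoider-Enforcer perfect matching game on $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a strict $(1:b)$ Avoider-Enforcer game on $K_n$, Avoider and Enforcer alternately claim exactly $1$ and exactly $b$ edges until none is left. Enforcer wins the perfect matching game if Avoider's final graph contains a perfect matching. For even $n$ she is known to win when $b\leq(1-o(1))n/\ln n$, and she trivially loses when $b>n$. We prove that she wins for every $b\leq cn$, where $c>0$ is an absolute constant. Hence both threshold biases of this game are linear in $n$.
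\end{abstract}

\section{Introduction}

\subsection{Positional games.}
In a positional game two players take turns in claiming elements of a finite board $X$, and the winner is decided by a family $\mathcal F$ of subsets of $X$ (see~\cite{Beckbook,HKSSbook} for an introduction). The best known examples are {\em Maker-Breaker games}, in which Maker tries to claim all elements of a member of $\mathcal F$. Following Chv\'atal and Erd\H{o}s~\cite{CE}, one usually lets her opponent claim $b$ elements per round and asks at which {\em bias} $b$ the winner changes. For the perfect matching and Hamiltonicity games on $E(K_n)$ the answer is $(1+o(1))n/\ln n$, see~\cite{CE,K}. At this bias Maker ends with about $\frac12n\ln n$ edges, which is also the number of edges that a random graph needs in order to contain these structures.

\subsection{Avoider-Enforcer games}
Avoider-Enforcer games reverse the goals. In every round of the {\em strict} $(1:b)$ game on $(X,\mathcal F)$, first Avoider claims exactly one free element and then Enforcer claims exactly $b$ free elements, or all of them if fewer are left. Play continues until the board is exhausted. Enforcer wins if Avoider then owns a member of $\mathcal F$, and we say that she has {\em forced} this set.

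The outcome need not be monotone in $b$. Hefetz, Krivelevich and Szab\'o~\cite{HKS} therefore introduced two thresholds. The {\em lower threshold bias} $f^-_{\mathcal F}$ is the largest integer such that Enforcer wins for all $b\leq f^-_{\mathcal F}$. The {\em upper threshold bias} $f^+_{\mathcal F}$ is the smallest integer such that Avoider wins for all $b>f^+_{\mathcal F}$. Under the {\em monotone} rules of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} both players may claim additional elements, and there is a single threshold.

The two sets of rules can lead to different answers. The monotone connectivity game on $K_n$ has threshold $(1+o(1))n/\ln n$, see~\cite{HKSS,KS}. In the strict version Enforcer wins as soon as Avoider has to make $n-1$ moves~\cite{HKS}, so the threshold is about $n/2$. Bednarska-Bzd\c{e}ga~\cite{BB} showed that the strict game for minimum degree $1$ has the same threshold. For recent work on games with linear bias see Forcan~\cite{F}.

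\medskip

{\bf Perfect matching game.}
Let $n$ be even and let $\mathcal{PM}_n$ be the family of perfect matchings of $K_n$. It was shown in~\cite{HKS} that $f^-_{\mathcal{PM}_n}=\Omega(n/\ln n)$. The best lower bound so far comes from the following theorem of Krivelevich and Szab\'o.

\begin{thm}[\cite{KS}]\label{thm:KS}
For every $\varepsilon>0$, every large enough $n$ and every $b\leq(1-\varepsilon)n/\ln n$, Enforcer can force a Hamilton cycle in the strict $(1:b)$ game on $E(K_n)$.
\end{thm}

Under the monotone rules this bound is asymptotically best possible, also for perfect matchings~\cite{HKSS}. Under the strict rules only linear upper bounds are known. To our knowledge it has remained open since~\cite{HKS} where between $n/\ln n$ and $n$ the two thresholds lie. We determine their order.

\begin{thm}\label{thm:main}
There exists a constant $c>0$ such that for every large enough even integer $n$ the following holds:
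$$
cn\leq f^-_{\mathcal{PM}_n}\leq f^+_{\mathcal{PM}_n}\leq n.
$$
\end{thm}

Thus Enforcer can force a perfect matching even when Avoider claims only $O(n)$ edges in the whole game.

\medskip

{\bf Connection with Waiter-Client games.}
In a Waiter-Client game, Waiter offers $b+1$ edges in every round, and Client keeps one of them. Here linear bias is known to suffice for a perfect matching. This was proved by Bednarska-Bzd\c{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL}, and Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{CGHHMM} showed that Waiter needs only $n/2+O(b)$ rounds.

Our starting point is the matching strategy in~\cite[Section~2]{CGHHMM}. There Waiter offers edges at a vertex which is about to be matched, so that the edges she has to take herself leave the unmatched part together with this vertex. She also makes each round repair some earlier damage, and finishes on a clean remainder.

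Enforcer cannot choose where Avoider plays, but she can adapt this bookkeeping. She takes her compulsory edges at vertices which have just been matched, and she never claims an edge between two of the unmatched vertices she is working on. Whenever a vertex is matched, each of the others therefore gains a usable edge. Half of this gain is spent on the requirement that every round removes exactly $b+1$ edges. The other half repairs the damage done by Avoider. Exploiting the exact length of a round goes back to~\cite{HKS,BB}.

\medskip

{\bf Organisation of the paper.}
In Section~\ref{sec:clique} we carry out this plan for a clique whose size is a small fraction of $b$. Section~\ref{sec:expansion} contains two lemmas which force expansion. In Section~\ref{sec:pm} we combine these results to prove Theorem~\ref{thm:main}, and Section~\ref{sec:concluding} lists some open problems.

\medskip

{\bf Notation.}
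All games are strict $(1:b)$ games, and $B:=b+1$ is the number of edges claimed in a full round. An edge is {\em free} if neither player has claimed it. Since we will split the board, we also consider games {\em with an interruption}. This means that at most once, at a moment when Avoider is due to move, Enforcer may be told to claim a prescribed number of at most $b$ additional edges.

\section{Covering a clique}\label{sec:clique}

The following theorem is the main tool for Section~\ref{sec:pm}.

\begin{thm}\label{thm:clique}
Let $B\geq5000$, $M=\lfloor B/5000\rfloor$ and $L=5005B$. Let $G$ be a graph whose vertex set is the disjoint union of $U$ and $T$, where $U$ is a clique, $|U|\leq M$, and every vertex of $U$ has at least $L$ neighbours in $T$. Then in the game on $E(G)$, even with an interruption, Enforcer can force a matching which covers $U$.
\end{thm}

\begin{proof}
Enforcer wants to assign distinct neighbours in Avoider's graph to the vertices of $U$. Roughly, a vertex which receives its first neighbour becomes a {\em holder}, and its free edges pay for Enforcer's moves. If Avoider gives it many further neighbours, then it passes the first one on to a competitor. If it has paid too much before that, then it keeps the first neighbour, and its remaining edges compensate the competitors. We now make this precise.

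\medskip

{\bf Pools.}
Initially all vertices of $U$ are {\em waiting}. A vertex may {\em leave}, and then it never waits again. We write $m$ for the current number of waiting vertices. The {\em targets} are the vertices of $T$ and the vertices of $U$ which have left. A target may become {\em blocked}, and then it stays blocked.

Certain vertices $u\in U$ own a {\em pool}, which is a set of free edges from $u$ to targets. Initially the pool of $u$ consists of all its edges to $T$. When a vertex $v$ leaves, the edge $uv$ is added to the pool of $u$ for every $u$ that is still waiting. A free edge is {\em live} if it lies in a pool or joins two waiting vertices, and otherwise it is {\em junk}.

A {\em hit} is a move in which Avoider claims a live edge. If the edge lies in a pool, then we record an {\em arc} from its owner to the target. If it joins two waiting vertices, then we record arcs in both directions. A vertex of $T$ is {\em fresh} if no arc ends in it. We write $X\to Y$ if there is a bijection from $X$ to $Y$ along arcs.

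\medskip

{\bf Groups and clusters.}
A {\em base} is a pair $(D,H)$ with $D\to H$, where $D$ is a set of vertices which have left and $H$ is a set of blocked targets. Every waiting vertex is a {\em member} of exactly one structure of the following two kinds.
\begin{itemize}
\item A {\em group} has at least one member and a base $(D,H)$. Either the base is empty and there is just one member, or there is a {\em donor} $z\in D$ such that $(D\setminus\{z\})\cup\{v\}\to H$ for every member $v$.
\item A {\em cluster} has any number of members, a base $(D,H)$, a {\em holder} $h\in U\setminus D$ which has left, and a target $s\notin H$ called its {\em root}. We require $D\cup\{v\}\to H\cup\{s\}$ whenever $v$ is the holder or a member.
\end{itemize}
Initially every vertex of $U$ forms a group by itself. When a group loses its last member, its base is {\em settled}, that is, we fix a bijection $D\to H$ for good.

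Only waiting vertices, holders and donors own pools. An edge is removed from its pool, and so becomes junk, as soon as it leads
\begin{enumerate}[label=(P\arabic*)]
\item to a blocked target,
\item to a root from a member of a cluster, or from the donor of a group with at least $60$ members, or
\item from a holder to anything other than a fresh vertex of $T$.
\end{enumerate}

\medskip

{\bf Updates.}
After a hit, Enforcer updates the position according to the type of Avoider's edge.

\smallskip

{\bf Case 1:} It joins two waiting vertices $u,v$. Both are removed from their groups or clusters and leave. Two new clusters are formed, one with holder $u$ and root $v$, the other with holder $v$ and root $u$. They have no members and empty bases.

{\bf Case 2:} It leads from a waiting vertex $u$ to a target $s$. Then $u$ is removed from its group or cluster. If $s$ is a root, then $u$ becomes a member of the cluster of $s$. Otherwise $u$ leaves and becomes the holder of a new cluster with root $s$, no members and empty base.

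{\bf Case 3:} It leads from a donor to a target $s$. Then the group of this donor is disbanded. If $s$ is a root, then the members and the base of the group are added to those of the cluster of $s$. Otherwise they form a new cluster with root $s$, and one of the members leaves and becomes its holder.

{\bf Case 4:} It leads from a holder $h$ to a vertex $t$. Then $t$ becomes a {\em key} of $h$. A holder loses a key if that key becomes a root. Once $h$ has $31$ keys, it is {\em released}: it keeps these keys and is no longer a holder. If its cluster has a member, then one member leaves and becomes the new holder. If not, then the cluster is dissolved, its base is settled, and its root is no longer a root.

\smallskip

A cluster {\em fails} at the moment when Enforcer has claimed $5000B$ edges from the pool of its present holder $h$ since $h$ became a holder. If it has root $s$ and base $(D,H)$, then it is replaced by a group with the same members, base $(D\cup\{h\},H\cup\{s\})$ and donor $h$. (If there are no members, this base is settled at once.) The vertex $h$ loses its keys. The pool of each member is {\em cut} to size $L-3M$, if it is larger, by turning edges into junk.

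Targets are blocked by two rules.
\begin{enumerate}[label=(B\arabic*)]
\item A root is blocked as soon as its cluster has at least $60$ members or fails.
\item Suppose that a released vertex $g$ has a blocked key, or has $30$ keys which are roots. Then $g$ is assigned for good to one of its keys which is neither blocked nor a root. This key is blocked, and $g$ has no keys from then on.
\end{enumerate}

\medskip

{\bf Enforcer's moves.}
One waiting vertex may be {\em marked}. It may carry a number of {\em ghosts}, which are edges that Enforcer has claimed from its pool but continues to count. The mark and the ghosts disappear when the vertex leaves. The {\em size} of a pool is the number of its edges plus the number of ghosts of its owner. The size of a group is the sum of the sizes of the pools of its members and its donor. A moment without clusters is called {\em calm}, and at such a moment we set
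$$
F:=\binom m2+\text{(sum of the sizes of all groups)},\qquad
\ell(m):=L-\frac{m-1}2 .
$$
Enforcer claims her edges one at a time, using the first applicable rule.
\begin{enumerate}[label=(E\arabic*)]
\item If there is a junk edge, she claims one.
\item If there is a cluster, she claims an edge from the pool of a holder.
\item If $F>mL$, then some group, with $r$ members say, has size greater than $r\ell(m)$. She claims an edge from the pool of its donor, or from the pool of its member if it has no donor.
\item Otherwise she claims an edge from the pool of the marked vertex and gives this vertex a ghost. If no vertex is marked, she first marks any waiting vertex.
\end{enumerate}
She resigns if a prescribed move is impossible. We show next that this never happens.

\medskip

{\bf Strategy discussion:}
The updates preserve the defining properties of groups and clusters. For Case~3, let $(D,H)$ be the base and $z$ the donor of the group. For each of its members $v$, the new arc from $z$ to $s$ extends $(D\setminus\{z\})\cup\{v\}\to H$ to $D\cup\{v\}\to H\cup\{s\}$. When two bases are united, one of them is used in this way and the other is matched within itself. The remaining cases are immediate. Different bases are disjoint, and no vertex is a key of two vertices, since keys are fresh when they are acquired.

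The key required in (B2) exists. Indeed, a key of $g$ can be blocked by another rule only while it is a root, and before (B2) is triggered at most $29$ keys of $g$ are roots.

\begin{obs}\label{obs:basic}
Every group and every cluster has fewer than $120$ members. At most $33M$ vertices of $T$ ever cease to be fresh.
\end{obs}

\begin{proof}
By (B1) and (P1), an existing cluster gains members only while it has fewer than $60$. By (P2) it gains fewer than $60$ at a time. A new cluster or group has at most as many members as the structure it comes from. This gives the first statement.

Every cluster is created together with its first holder, so there are at most $M$ clusters in the whole game. A vertex of $T$ ceases to be fresh only by becoming a root or a key. A holder has at most $31$ keys when it stops being a holder, and the creation of a cluster makes holders lose at most one key. So at most $M+31M+M$ vertices are affected.
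\end{proof}

An {\em episode} starts with a hit at a calm moment, which always creates a cluster, and ends at the next calm moment. It may end in the middle of a round.

\begin{obs}\label{obs:episode}
If $x$ vertices leave and $\kappa$ targets are blocked during an episode, then $\kappa\leq x/10$.
\end{obs}

\begin{proof}
Let the episode contain $y$ hits and $\varphi$ failures. At most $x$ clusters are created, so at most $x$ hits create a cluster. As in the previous proof, at most $32x$ hits belong to Case~4. Every other hit adds a member to a cluster. A membership in a cluster ends only when the member leaves or the cluster fails. Hence there are at most $x+120\varphi$ such hits, and
$$
y\leq34x+120\varphi .
$$

Consider the rounds in which (E2) is used during the episode. At most $y$ of them start with a hit. Each of the others starts with a junk edge. Junk is created only as a consequence of hits and failures, and there is no junk when (E2) is used. So each of these other rounds can be charged to a hit or failure of the episode which occurred before that round and after the preceding use of (E2) in the episode, if there was one. Allowing for the interruption, Enforcer claims at most $(2y+\varphi+1)B$ edges by (E2). Thus
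$$
5000\varphi\leq2y+\varphi+1\leq69x+241\varphi,
$$
and $\varphi\leq x/60$.

If a cluster has at least $60$ members at some moment and does not fail, then all these members leave directly from this cluster. So (B1) blocks at most $x/60+\varphi\leq x/30$ targets. Each of them triggers (B2) at most once. Every other application of (B2) involves the roots of $30$ clusters of this episode, and no cluster is involved twice. Altogether $\kappa\leq3\cdot x/30$.
\end{proof}

\begin{obs}\label{obs:invariant}
The following holds throughout the game.
\begin{enumerate}[label=(\alph*)]
\item The pool of every waiting vertex has size at least $L-37M$. If the vertex is a member of a group with a donor, then the size is at most $L-2M$.
\item At every calm moment $F\geq mL$, and every group with $r$ members has size at least $r\ell(m)-\frac12$.
\item The marked vertex has fewer than $3B$ ghosts.
\item The pool of every holder contains at least $B$ edges, including at the moment when its cluster fails.
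\end{enumerate}
\end{obs}

\begin{proof}
All four statements hold initially. We proceed by induction on the number of claimed edges.

For (a), let $\theta(u)$ be the number of ghosts of the waiting vertex $u$ plus the number of $t\in T$ such that $t$ is not fresh or $ut$ is in the pool of $u$. Roots and blocked vertices of $T$ are not fresh. So $\theta(u)$ can decrease only through (E3) or a cut. These remove an edge only from a pool of size greater than $L-3M$, and a pool contains at most $M$ edges to $U$. Hence $\theta(u)\geq L-4M$ at all times, and Observation~\ref{obs:basic} gives the lower bound. The upper bound holds because a pool gains at most $M$ edges after a cut.

For (c), suppose that (E4) is about to be used while the marked vertex has $g$ ghosts. Then there is no junk, and $F=mL$ by (b). So the number of free edges is $mL-g\equiv-g\pmod B$. Let $\varrho$ be the residue modulo $B$ of the number of free edges at the start of a round. It changes only at the interruption. When Enforcer is about to claim an edge within a regular round, the number of free edges is not congruent to $\varrho$. Therefore $g$ cannot grow past a value congruent to $-\varrho$ in regular rounds. It follows that $g$ grows by less than $B$ before the interruption, during it, and after it.

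For (d), apply $\theta(u)\geq L-4M$ and (c) just before $u$ leaves. As a holder, $u$ loses edges to $T$ only when their ends are not fresh or when Enforcer claims them. So at least $L-37M-3B-5000B\geq B$ edges remain.

For (b), note that (E3) and (E4) preserve both inequalities, since $r\ell(m)$ is a multiple of $\frac12$. Now consider an episode which starts with $m$ and ends with $m-x$ waiting vertices, and in which $\kappa$ targets are blocked. We claim that at its end every group, with $r$ members say, has size at least $r\ell(m-x)$. This implies $F\geq(m-x)L$ and hence (b).

Suppose first that the group was created during the episode. Its donor had at least $B\geq5000M$ pool edges by (d), and has lost at most $33M$ of them. By (a) and $r<120$, the size is at least $r(L-37M)+4967M\geq rL$.

Otherwise the group existed at the start, with $r_0\geq r$ members. Enforcer never claims an edge between two waiting vertices. So each of the $r$ remaining members has gained $x$ pool edges, and it has lost at most $\kappa$. The donor, if any, has lost at most $\kappa+\lambda$ edges, where $\lambda=x$ if $r_0\geq60$ and $\lambda=0$ otherwise. By (a), each of the other $r_0-r$ members started with a pool of size at most $L-2M\leq\ell(m)-M$. As $\ell(m-x)=\ell(m)+x/2$, the final size exceeds $r\ell(m-x)$ by at least
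\begin{equation}\label{eq:gain}
r\Big(\frac x2-\kappa\Big)-\frac12-\kappa-\lambda+(r_0-r)M .
\end{equation}
Recall that $1\leq x\leq M$ and $\kappa\leq x/10$. If $r=r_0\geq60$, then \eqref{eq:gain} is at least $24x-\frac12-1.1x>0$. In all other cases $\lambda\leq(r_0-r)M$, so \eqref{eq:gain} is at least $\frac x2-2\kappa-\frac12$. This is zero if $x=1$, because then $\kappa=0$, and it is positive if $x\geq2$.
\end{proof}

By (a), (c) and (d), waiting vertices and holders always have edges in their pools. If (E3) selects a group with a donor, then the upper bound in (a) shows that the pool of the donor is not empty. If there is neither a waiting vertex nor a cluster, then all free edges are junk. Hence Enforcer can follow her strategy until the board is exhausted.

At the end there are no waiting vertices and no holders. So every vertex of $U$ lies in a settled base, or has been assigned by (B2), or is released and has $31$ unblocked keys. Assigning one key to each vertex of the last kind, we obtain an injection $f\colon U\to U\cup T$ along arcs.

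An arc from $u$ to $v\in U$ is recorded only while $u$ is waiting, because holders and donors have pool edges only to $T$. Either $v$ left in an earlier round than $u$, or the arc comes from Case~1. Each vertex takes part in Case~1 at most once. Hence every directed cycle of arcs has length $2$, and $f$ splits into cycles of length $2$ and paths ending in $T$. We take the edge of each cycle and every second edge of each path, starting with the first. This matching covers $U$.
\end{proof}

\section{Forcing expansion}\label{sec:expansion}

For large sets we use the criterion of Hefetz, Krivelevich and Szab\'o~\cite{HKS}. We repeat their short argument in order to allow for an interruption.

\begin{lemma}\label{lem:large}
Let $\mathcal E$ be a family of subsets of a board with $\sum_{E\in\mathcal E}e^{-|E|/B}<e^{-2}$. Then, even with an interruption, Enforcer can force Avoider to claim an element of every $E\in\mathcal E$.
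\end{lemma}

\begin{proof}
Give $E\in\mathcal E$ weight $0$ if Avoider owns one of its elements. Otherwise give it weight $(1+1/b)^{-i}$, where $i$ is the number of its free elements. Let $\Phi$ be the total weight, so that $\Phi<e^{-2}$ initially. The weight of a free element is the total weight of the sets containing it.

Enforcer always claims an element of minimum weight $w$. This raises $\Phi$ by $w/b$ and lowers no weight. Avoider's move lowers $\Phi$ by the weight of his element, which makes up for the preceding $b$ claims of Enforcer. At most $2b$ of her claims are not made up for in this way, namely those due to the interruption and to her last move. Each of them multiplies $\Phi$ by at most $1+1/b$. Hence $\Phi<1$ at the end, and Enforcer does not own a whole set of $\mathcal E$.
\end{proof}

For small sets we use a weight function in the spirit of Erd\H{o}s and Selfridge~\cite{ES} and Beck~\cite{Beck82}. From now on, fix a partition of $V=V(K_n)$ into {\em parts} $V_1,\ldots,V_{100}$ whose sizes differ by at most one, with indices taken modulo $100$. The {\em forward edges} of $v\in V_i$ are its edges to $V_{i+1}$.

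\begin{lemma}\label{lem:small}
There is $\gamma>0$ such that for every $\delta\in(0,1)$ there is $c>0$ for which the following holds when $n$ is large enough and $b\leq cn$. Consider a subboard of $E(K_n)$ which contains all edges inside the parts and all forward edges. Playing on it, Enforcer can reach at the end of some round a position with a set $W$ of at most $\delta n$ vertices, a matching $\mu$ in Avoider's graph, and sets $A(v)$ for $v\notin W$, such that:
\begin{enumerate}
\item every edge inside a part whose ends are not covered by $\mu$ is free;
\item every $w\in W$ has at least $n/200$ free forward edges;
\item each $A(v)$ consists of $130$ vertices joined to $v$ by forward edges of $v$ which belong to Avoider;
\item every set $Z$ of at most $\gamma n$ vertices contains at most $13|Z|$ pairs $(v,s)$ with $v\notin W$ and $s\in A(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
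Let $\gamma\leq1/9$ be a small constant and $\sigma=\lceil\gamma^{5/6}n\rceil$. Initially $\mu$ is empty, and every vertex is {\em unfinished} and has a {\em pool} consisting of its forward edges. In this proof a free edge is {\em live} if it lies in the pool of an unfinished vertex, or if it lies inside a part and neither end is covered by $\mu$. All other free edges are {\em junk}.

If Avoider claims a live edge inside a part, then it is added to $\mu$. Suppose that he claims an edge $vs$ from the pool of $v$. We call it {\em private} if $v$ is overloaded, as defined below, and {\em guarded} otherwise. Once $v$ has $130$ guarded edges or $130$ private edges, it is {\em finished}, and $A(v)$ is the set of their other ends. Enforcer removes edges from pools, turning them into junk, by two rules.

\smallskip

{\bf Rule 1:} At the start, and after every guarded edge, she {\em discards} $\sigma$ edges one at a time, or as many as possible if there are fewer. Each time she picks an edge of maximum weight from the pools of the unfinished vertices which are not overloaded. A vertex is {\em overloaded} once at least $n/1000$ edges of its pool have been discarded.

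{\bf Rule 2:} If Avoider owns a private edge $vs$, then no overloaded vertex keeps an edge to $s$ in its pool.

\smallskip

The weights are defined as follows. For a set $Z$ of $z$ vertices with $2\leq z\leq\gamma n$, let $a(Z)$ and $d(Z)$ be the numbers of guarded and discarded edges inside $Z$, and put
$$
w(Z)=2^{-z}\binom nz^{-1}\Big(\frac\sigma z\Big)^{a(Z)}\Big(1-\frac1z\Big)^{d(Z)},
\qquad
w(e)=\sum_{Z\supseteq e}\frac{w(Z)}{|Z|}.
$$
In her actual moves Enforcer claims junk whenever possible. Otherwise she {\em spills}: she claims a pool edge of an unfinished vertex which has so far lost the fewest edges to spilling. She stops at the end of the first round after which the set $W$ of unfinished vertices has size at most $\delta n$.

\medskip

{\bf Strategy discussion:}
At most $131n\sigma$ edges are discarded, so at most $131000\sigma$ vertices become overloaded. Hence Rule~2 concerns at most $130\cdot131000\sigma\leq n/1000$ vertices $s$, provided that $\gamma$ is small.

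Avoider claims at most $261n$ live edges. Junk is created only at the start and after these moves, and it is exhausted whenever Enforcer spills. So she spills in at most $523n$ rounds. At least $\delta n/2$ vertices are unfinished throughout. Therefore each vertex loses at most $1+1046B/\delta\leq n/1000$ edges to spilling, provided that $c$ is small.

Thus every unfinished vertex keeps at least $n/100-3n/1000-O(1)\geq n/200$ pool edges. So Enforcer can follow the strategy, she stops before the board is exhausted, and (2) holds. Properties (1) and (3) hold by construction.

For (4), let $\Phi=\sum_Zw(Z)$, which is less than $1$ initially. Discarding $e$ lowers $\Phi$ by $w(e)$, and a guarded edge $e$ raises $\Phi$ by at most $\sigma w(e)$. A guarded edge was available throughout the preceding application of Rule~1, and weights do not increase between two guarded edges. So its weight is at most the weight which each of those $\sigma$ edges had when it was discarded. It follows that $\Phi<1$ at all times. Since $d(Z)\leq\binom z2$, we get
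$$
\Big(\frac\sigma z\Big)^{a(Z)}\leq2^z\binom nz e^{z/2}\leq\Big(\frac{9n}z\Big)^z\leq\Big(\frac nz\Big)^{2z}.
$$
Moreover, $z\leq\gamma n$ implies $\sigma/z\geq(n/z)^{1/6}$. Hence $a(Z)\leq12z$. By Rule~2, private edges contribute at most one pair $(v,s)$ for each $s\in Z$. This proves (4).
\end{proof}

\section{Biased perfect matching game}\label{sec:pm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $b>n$, then Avoider claims at most $\big\lceil\binom n2/(n+2)\big\rceil<n/2$ edges, which gives the upper bound.

For the lower bound, take $\gamma$ from Lemma~\ref{lem:small}. Let $p>0$ be a sufficiently small constant, let $\delta=p^2$, and let $c>0$ be sufficiently small in terms of $\delta$. By Theorem~\ref{thm:KS} we may assume that $n/(2\ln n)\leq b\leq cn$. Let $M$ and $L$ be as in Theorem~\ref{thm:clique}.

Let $E_0$ consist of the edges between parts which are neither equal nor consecutive, with fewer than $B$ edges removed so that $B$ divides $|E_0|$. Between disjoint sets of at least $\delta n$ and at least $n/20$ vertices there are at least $\delta n^2/100$ edges of $E_0$. There are at most $4^n$ such pairs of sets, and $4^n\exp(-\delta n^2/(100B))<e^{-2}$. So Enforcer can use Lemma~\ref{lem:large} on $E_0$ to ensure the following at the end of the game:
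\begin{equation}\label{eq:joined}
\begin{gathered}
\text{Avoider owns an edge between any two disjoint sets}\\
\text{of at least $\delta n$ and at least $n/20$ vertices.}
\end{gathered}
\end{equation}
Throughout the game she answers moves in $E_0$ by this strategy. On the other edges she plays in two stages.

\medskip

{\bf Stage I:} Enforcer plays as in Lemma~\ref{lem:small} until she has obtained $W$, $\mu$ and the sets $A(v)$.

\medskip

{\bf Stage II:} She splits the free edges outside $E_0$ into boards $E_1,\ldots,E_Q$, whose sizes are divisible by $B$, and a remaining board $E_{Q+1}$. The boards are specified in the discussion below. She always answers on the board on which Avoider has just moved. On $E_1,\ldots,E_Q$ she uses Theorem~\ref{thm:clique}, and on $E_{Q+1}$ she plays arbitrarily. If a board runs out before her move is complete, then she completes it on one other non-empty board.

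\medskip

{\bf Strategy discussion:}
No move of Stage~I is split between two boards, because $B$ divides $|E_0|$. At the start of any round of Stage~II, at most one board has a number of free edges which is not divisible by $B$. Only this board can run out in the middle of a round. The board on which Enforcer then continues takes over this role until it is exhausted itself. So the game on each board has at most one interruption.

We now analyse the position at the end of Stage~I. Removing a largest non-expanding set, as we do below, is a standard device (see e.g.~\cite{DMMPS}).

\begin{obs}\label{obs:structure}
At the end of Stage~I there are sets $C\subseteq Y\subseteq V$ and $T\subseteq V$ with $|Y|\leq20000\delta n$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every $w\in W$ has at least $pn/500$ free forward edges to $T\setminus Y$.
\item Every $X'\subseteq V\setminus C$ with $|X'|\leq\delta n$ has at least $|X'|$ neighbours outside $X'\cup Y\cup T$ in Avoider's graph.
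\item Avoider's graph on $Y$ contains a matching $\nu$ and at most $\delta n$ paths, all vertex-disjoint, which together cover $C$. Each path has an odd number of vertices, one end $a$ which is not covered by $\mu$, and its other end $z$ in $W$. Here $a=z$ is allowed.
\end{enumerate}
\end{obs}

\begin{proof}
Put each vertex into $T$ independently with probability $p$, and let $I$ be the set of $v\notin W$ with $|A(v)\cap T|\geq65$. The expected size of $I$ is at most $2^{130}p^{65}n\leq\delta n/2$. By the inequalities of Markov and Chernoff, we can fix $T$ such that $|I|\leq\delta n$ and every $w\in W$ has at least $pn/400$ free forward edges to $T$.

For a set $X$ let $\mu(X)$ be the set of partners of its vertices under $\mu$. If $X\cap W=\varnothing$, let $A(X)=\bigcup_{v\in X}A(v)$ and $\Gamma(X)=X\cup A(X)\cup\mu(X)$. Put $S=W\cup\mu(W)\cup\Gamma(I)$, so that $|S|\leq134\delta n$. Choose a largest set $X\subseteq V\setminus(W\cup I)$ with
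$$
|X|\leq135\delta n\qquad\text{and}\qquad|\Gamma(X)\setminus(S\cup T)|\leq3|X| .
$$
The set $Z=X\cup(A(X)\setminus T)$ has at most $4|X|+|S|\leq\gamma n$ vertices. It contains at least $65|X|$ pairs $(v,s)$ with $s\in A(v)$. Lemma~\ref{lem:small}(4) gives $65|X|\leq52|X|+13|S|$, so $|X|\leq134\delta n$.

Set $C=W\cup I\cup X$ and $Y=S\cup\Gamma(X)$. Then $|Y|\leq20000\delta n$, and (a) follows since $\delta=p^2$. For a non-empty set $X'$ as in (b), the maximality of $X$ gives $|\Gamma(X')\setminus(Y\cup T)|>3|X'|$. At most $2|X'|$ of these vertices lie in $X'\cup\mu(X')$, which proves (b).

For (c), let $X'\subseteq I\cup X$. Then $|X'\cup A(X')|\leq\gamma n$, and Lemma~\ref{lem:small}(4) gives $130|X'|\leq13|X'\cup A(X')|$. In particular $|A(X')|\geq|X'|$. By Hall's theorem there is an injection which maps each $v\in I\cup X$ into $A(v)$. It maps every part to the next one, so all its cycles have even length. Hence its edges contain a matching $\mu_2$ which covers $I\cup X$. Let $\mu_1$ consist of the edges of $\mu$ which meet $C$. Both matchings lie inside $Y$.

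Consider a component of the graph $(Y,\mu_1\cup\mu_2)$. If it has an even number of vertices, then it has a perfect matching, which we add to $\nu$. Otherwise it is a path with an end $a$ not covered by $\mu_1$ and an end $z$ not covered by $\mu_2$, where $a=z$ if it is a single vertex. If one of $a,z$ is not in $C$, then we add to $\nu$ a perfect matching of the path without this end. If both are in $C$, then $a$ is not covered by $\mu$ and $z\in W$, and we keep the path. At most $|W|\leq\delta n$ paths are kept.
\end{proof}

{\bf The boards of Stage II.}
Sort the paths from (c) according to the part containing $a$, and split each class into batches of at most $M$ paths. This can be done with
$$
Q\leq\frac{\delta n}M+100\leq\frac{6000\delta n}B+100
$$
batches $U_1,\ldots,U_Q$. (If there are no paths, then $Q=0$ and nothing needs to be done.) Assign each vertex of $T\setminus Y$ independently and uniformly to one of $Q$ sets $T_1,\ldots,T_Q$. For a path in $U_i$, the expected number of free forward edges from its end $z$ to $T_i$ is at least $pn/(500Q)$. This is at least $2(L+B)$, because $\delta=p^2$ and $B\leq2cn$ with $p$ and $c$ small. Since $B\geq n/(2\ln n)$, Chernoff's inequality yields an assignment in which each of these numbers is at least $L+B$.

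Let $E_i$ consist of all edges between the ends $a$ of different paths in $U_i$, together with between $L$ and $L+B$ free forward edges from each end $z$ to $T_i$. We choose these numbers so that $B$ divides $|E_i|$. The edges between the ends $a$ are free by Lemma~\ref{lem:small}(1), and the boards are pairwise disjoint. If we regard each path as a single vertex, then $E_i$ is the edge set of a graph on $U_i\cup T_i$ as in Theorem~\ref{thm:clique}.

So at the end of the game Avoider owns a matching which contains exactly one edge at each path, either at $a$ or at $z$, and whose other vertices lie in $T\setminus Y$. After deleting this end, each path has a perfect matching. Together with $\nu$ we obtain a matching in Avoider's graph which covers $C$, lies inside $Y\cup T$, and covers at most $|Y|+\delta n\leq n/10$ vertices.

\medskip

{\bf Completing the matching.}
Let $R$ be the set of uncovered vertices, and let $G$ be Avoider's graph on $R$. Then $|R|$ is even, $R\cap C=\varnothing$, and $R\supseteq V\setminus(Y\cup T)$. Every $X\subseteq R$ with $|X|\leq n/4$ has at least $|X|$ neighbours in $R\setminus X$. For $|X|\leq\delta n$ this is Observation~\ref{obs:structure}(b). For larger $X$, property~\eqref{eq:joined} gives at least $|R|-n/4-n/20\geq n/4$ such neighbours.

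Suppose that $G$ has no perfect matching. By Tutte's theorem and parity, there is $S\subseteq R$ such that $G-S$ has at least $|S|+2$ components. Let $X$ be the union of all these components except a largest one. Then $|X|>|S|$ and all neighbours of $X$ in $R\setminus X$ lie in $S$, so $|X|>n/4$.

If the largest component has at least $n/20$ vertices, then this component and $X$ contradict~\eqref{eq:joined}. Otherwise some union of components in $X$ has between $n/20$ and $n/10$ vertices. This union and the rest of $X$ again contradict~\eqref{eq:joined}. Hence $G$ has a perfect matching, and so Avoider owns a perfect matching of $K_n$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

{\bf The constant.}
The constant $c$ given by our proof is very small. In the other direction, the result of~\cite{BB} on minimum degree $1$ gives $f^+_{\mathcal{PM}_n}\leq(\frac12+o(1))n$.

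\begin{problem}
Determine $f^-_{\mathcal{PM}_n}$ and $f^+_{\mathcal{PM}_n}$ asymptotically. In particular, decide whether their ratio tends to $1$.
\end{problem}

{\bf Hamilton cycles.}
Our proof does not settle the Hamiltonicity game. Theorem~\ref{thm:clique} relies on the fact that one edge between two waiting vertices is enough for both of them. For a Hamilton cycle each vertex needs two edges, and short cycles have to be prevented as well.

\begin{question}
Is there $c>0$ such that Enforcer can force a Hamilton cycle in the strict $(1:b)$ game on $E(K_n)$ for all large $n$ and all $b\leq cn$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beck82}
J.~Beck, Remarks on positional games.~I, {\em Acta Math. Acad. Sci. Hungar.} 40 (1982), 65--71.

\bibitem{Beckbook}
J.~Beck, {\em Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BB}
M.~Bednarska-Bzd\c{e}ga, Avoider-Forcer games on hypergraphs with small rank, {\em Electron. J. Combin.} 21(1) (2014), P1.2.

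\bibitem{BHKL}
M.~Bednarska-Bzd\c{e}ga, D.~Hefetz, M.~Krivelevich and T.~\L uczak, Manipulative waiters with probabilistic intuition, {\em Combin. Probab. Comput.} 25 (2016), 823--849.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games, {\em Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{CGHHMM}
D.~Clemens, P.~Gupta, F.~Hamann, A.~Haupt, M.~Mikala\v{c}ki and Y.~Mogge, Fast strategies in Waiter-Client games on $K_n$, arXiv:2003.09247 (2020).

\bibitem{DMMPS}
N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603 (2024).

\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge, On a combinatorial game, {\em J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{F}
J.~Forcan, Avoiding two cycles in Avoider--Enforcer games, arXiv:2610.29522 (2026).

\bibitem{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, Avoider-Enforcer: the rules of the game, {\em J. Combin. Theory Ser. A} 117 (2010), 152--163.

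\bibitem{HKSSbook}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, {\em Positional Games}, Birkh\"auser, 2014.

\bibitem{HKS}
D.~Hefetz, M.~Krivelevich and T.~Szab\'o, Avoider-Enforcer games, {\em J. Combin. Theory Ser. A} 114 (2007), 840--853.

\bibitem{K}
M.~Krivelevich, The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$, {\em J. Amer. Math. Soc.} 24 (2011), 125--131.

\bibitem{KS}
M.~Krivelevich and T.~Szab\'o, Biased positional games and small hypergraphs with large covers, {\em Electron. J. Combin.} 15 (2008), R70.

\end{thebibliography}

\end{document}
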